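\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\K}{\mathcal K}
\newcommand{\LL}{\mathcal L}
\newcommand{\MM}{\mathcal M}
\newcommand{\NN}{\mathcal N}
\newcommand{\OO}{\mathcal O}
\newcommand{\ZA}{\mathcal A}
\newcommand{\ZS}{\mathcal S}
\newcommand{\ZB}{\mathfrak B}
\newcommand{\I}{\mathbb I}
\newcommand{\R}{\mathbb R}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}
\newcommand{\wk}[1]{\|#1\|_{r,\infty}}
\DeclareMathOperator{\osc}{osc}

\begin{document}
\title{Necessary and sufficient conditions for sparse domination}
\author{Claude}
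\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the subadditive operators on a measure space with a ball-basis that admit pointwise sparse domination, and determine the domination constant up to a factor independent of the operator. This improves Karagulyan's theorem on bounded oscillation operators. On $\R^n$ it shows that Lerner's sufficient condition is also necessary. We characterize sparse form bounds as well, for all exponents $1\le r<s<\infty$. As applications, sparse domination always passes to the grand maximal truncation, and the sharp $A_p$ bound holds for every ball-basis.
\end{abstract}
\maketitle

\section{Introduction}

Sparse domination grew out of Lerner's proof \cite{Ler13} of the $A_2$ theorem of Hyt\"onen \cite{Hyt}. Pointwise sparse bounds for Calder\'on--Zygmund operators were found by Conde-Alonso and Rey \cite{CR} and by Lerner and Nazarov \cite{LN}. Lacey \cite{Lac} extended them to Dini kernels and to martingale transforms.

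General principles followed. Lerner \cite{Ler16} proved that an operator on $\R^n$ is dominated by sparse operators if both it and its grand maximal truncation are of weak type. Lerner and Ombrosi \cite{LO} replaced the size of the truncations by their oscillation, and their result was developed further in \cite{Lor,LLO}. Karagulyan \cite{Kar} proved a domination theorem for bounded oscillation operators on abstract measure spaces, which need not be doubling. Multilinear and vector-valued versions of it are in \cite{CIRXY,Kar2}.

All these principles give sufficient conditions. In the opposite direction, Beltran, Roos and Seeger \cite{BRS} found necessary conditions for sparse bounds of multi-scale sums. Laukkarinen and Lorist \cite{LL} observed that, away from the endpoints, weighted inequalities imply sparse form bounds. In this paper we give conditions that are both necessary and sufficient. They apply to an arbitrary subadditive operator, at the exact exponents, in the full setting of \cite{Kar}.

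\begin{definition}
A \emph{ball-basis} in a measure space $(X,\mu)$ is a family $\ZB$ of measurable sets, called balls, with the following properties.
\begin{enumerate}
\item[B1)] Balls have positive and finite measure.
\item[B2)] Any two points lie in a common ball.
\item[B3)] For every measurable $E$ and $\varepsilon>0$, some countable union $W$ of balls satisfies $\mu(E\triangle W)<\varepsilon$.
\item[B4)] Each ball $B$ has a \emph{hull} $B^*\in\ZB$, with $\mu(B^*)\le\K\mu(B)$, which contains every ball $A$ such that $A\cap B\ne\varnothing$ and $\mu(A)\le2\mu(B)$.
\end{enumerate}
\end{definition}

The hulls are fixed once and for all. A constant depending only on $\K$ is called \emph{admissible}, and $a\lesssim b$ means $a\le cb$ with $c$ admissible. Fix $1\le r<\infty$ and put
\[
\av f{B,r}=\Big(\frac1{\mu(B)}\int_B|f|^r\Big)^{1/r},\qquad
\av f{B,\infty}=\|f\|_{L^\infty(B)},\qquad
M_rf(x)=\sup_{B\ni x}\av f{B,r}.
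\]
An operator $T$ on $L^r(X)$ is \emph{subadditive} if $|T(af)|=|a||Tf|$ and $|T(f+g)|\le|Tf|+|Tg|$ almost everywhere. As in \cite{Kar}, $Tf$ need not be measurable; see Section \ref{S2}. With $\mu^*$ the outer measure, we write
\[
\wk T=\sup_{\lambda>0,\ \|f\|_r\le1}\lambda\,\mu^*\{|Tf|>\lambda\}^{1/r},
\]
and say that $T$ is of weak type if this quantity is finite. A family $\ZS$ of balls is \emph{$\gamma$-sparse} if there are pairwise disjoint measurable sets $E_B\subset B$, $B\in\ZS$, with $\mu(E_B)\ge\gamma\mu(B)$. The associated sparse operator is
\[
\ZA_{\ZS,r}f=\sum_{B\in\ZS}\av f{B,r}\,\I_B .
\]

The bounded oscillation operators of \cite{Kar} are defined by two conditions.
\begin{enumerate}
\item[T1)] If $f=0$ on $B^*$, then $|Tf(x)-Tf(x')|\le\LL_1\sup_{A\supset B}\av f{A,r}$ for all $x,x'\in B$.
\item[T2)] For every ball $A$ with $A^*\ne X$ there is a ball $B\supsetneq A$ such that
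\[
\av{T(f\I_{B^*\setminus A^*})}{A,\infty}\le\LL_2\av f{B^*,r},\qquad f\in L^r(X).
\]
\end{enumerate}
(In \cite{Kar} condition T2) is required with the supremum over $A$ in place of the essential supremum.) The main result there, \cite[Theorem 1.1]{Kar}, concerns operators of weak type satisfying T1) and T2). It states that on any given ball
\[
|Tf|\lesssim(\LL_1+\LL_2+\wk T)\,\ZA_{\ZS,r}f\quad\text{a.e.},
\]
where $\ZS$ is a union of two sparse families. For $f$ supported in that ball, one family suffices \cite{Kar2}.

Condition T1) is far from necessary (Remark \ref{R1}). We replace it by a condition on the size of the following function.

\begin{definition}
Let $\osc_B|Tf|$ be the difference between the essential supremum and the essential infimum of $|Tf|$ on $B$, taken to be $\infty$ if the former is infinite. Put
\[
\OO_Tf(x)=\sup\big\{\osc_B|Tf|:\ x\in B\in\ZB,\ f=0\text{ a.e. on }B^*\big\},
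\]
where $\sup\varnothing=0$.
\end{definition}

\begin{theorem}\label{T1}
Let $\ZB$ be any ball-basis and let $T$ be a subadditive operator on $L^r(X)$. The following are equivalent.
\begin{enumerate}
\item[(a)] $T$ and $\OO_T$ are of weak type, and $T$ satisfies {\rm T2)}.
\item[(b)] There are $C,\gamma>0$ such that for every $f\in L^r(X)$ there is a $\gamma$-sparse family $\ZS$ with
\begin{equation}\label{pw}
|Tf(x)|\le C\,\ZA_{\ZS,r}f(x)\quad\text{for a.e. }x\in X .
\end{equation}
\item[(c)] There are $C,\gamma>0$ such that for every $f\in L^r(X)$ and every bounded measurable $g$ supported in a ball there is a $\gamma$-sparse family $\ZS$ with
\[
\int_X|Tf||g|\le C\sum_{B\in\ZS}\av f{B,r}\av g{B,1}\,\mu(B).
\]
\end{enumerate}
More precisely, put
\begin{equation}\label{L}
\LL=\wk T+\wk{\OO_T}+\LL_2 .
\end{equation}
Then {\rm(a)} implies {\rm(b)} with $\gamma=1/(4\K^5)$ and $C\lesssim\LL$, while {\rm(c)} implies {\rm(a)} with $\LL\le c(\K,r,\gamma)\,C$.
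\end{theorem}

Condition T1) gives $\OO_Tf\le\LL_1M_rf$, and hence $\wk{\OO_T}\le\K\LL_1$. So Theorem \ref{T1} contains Karagulyan's theorem, with a single sparse family that works on all of $X$. Its hypotheses cannot be weakened further, and \eqref{L} is the true order of the domination constant. In a doubling basis T2) may be omitted, but in general it may not (Section \ref{S8}).

The necessity of (a) appears to be new even on $\R^n$, where it gives the converse of Lerner's theorem (Corollary \ref{C1}). The sufficient condition is also less demanding on its face than those of \cite{Ler16,LO}. It involves only the single function $Tf$, and only on balls where $f$ vanishes. The truncations are then controlled automatically. Write
\[
T_Bf=T(f\I_{X\setminus B^*}),\qquad
\MM_{T,s}f(x)=\sup_{B\ni x}\av{T_Bf}{B,s},\qquad \MM_T=\MM_{T,\infty}.
\]
The next result is the counterpart of \cite[Theorem 1.2]{Kar}, with no regularity assumed.

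\begin{theorem}\label{T2}
If $T$ satisfies the conditions of Theorem \ref{T1}, then so does $\MM_T$. For every $f\in L^r(X)$ there is a $1/(4\K^5)$-sparse family $\ZS$ with $\MM_Tf\lesssim\LL\,\ZA_{\ZS,r}f$ a.e.\ on $X$.
\end{theorem}

Many operators satisfy only sparse form bounds in which $g$ enters through an $L^{s'}$ average, $s'=s/(s-1)$; see \cite{BFP,CCDO}. Theorem \ref{T1} is the case $s=\infty$. For finite $s$ the answer is a single inequality.

\begin{theorem}\label{T3}
Let $\ZB$ be any ball-basis, let $1\le r<s<\infty$, and let $T$ be a subadditive operator on $L^r(X)$. The following are equivalent.
\begin{enumerate}
\item[(i)] There is $L>0$ such that for all $f\in L^r(X)$ and $\lambda>0$,
\begin{equation}\label{test}
\int_E|Tf|^s\le L^s\lambda^{s-r}\|f\|_r^r
\quad\text{for every measurable }E\subset\{M_rf\le\lambda\}.
\end{equation}
\item[(ii)] There are $C,\gamma>0$ such that for every $f\in L^r(X)$ and every bounded measurable $g$ supported in a ball there is a $\gamma$-sparse family $\ZS$ with
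\[
\int_X|Tf||g|\le C\sum_{B\in\ZS}\av f{B,r}\av g{B,s'}\,\mu(B).
\]
\end{enumerate}
Here {\rm(i)} implies {\rm(ii)} with $\gamma=1/(4\K^5)$ and $C\lesssim L$, while {\rm(ii)} implies {\rm(i)} with $L\le c(\K,r,s,\gamma)\,C$.
\end{theorem}

Finally, for $1<q<\infty$ let $[w]_{A_q}=\sup_{B\in\ZB}\av w{B,1}\av{w^{1-q'}}{B,1}^{q-1}$. The sharp weighted bounds of \cite{Kar,CIRXY,Kar2} for abstract ball-bases assume a Besicovitch covering condition. Without it, \cite{Kar} obtains $[w]_{A_2}^2$ on $L^2(w)$ when $r=1$. That condition is not needed.

\begin{theorem}\label{T4}
Let $\ZB$ be any ball-basis and let $T$ satisfy the conditions of Theorem \ref{T1}. If $r<p<\infty$ and $w\in A_{p/r}$, then for $f\in L^r(X)\cap L^p(w)$,
\[
\|Tf\|_{L^p(w)}+\|\MM_Tf\|_{L^p(w)}\le c(\K,p,r)\,\LL\,[w]_{A_{p/r}}^{\max\{1,1/(p-r)\}}\|f\|_{L^p(w)} .
\]
\end{theorem}

For $r=1$ this exponent is optimal already for the Hilbert transform \cite{Buck}.

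The key step is Lemma \ref{Ldec}, which recovers many different truncations of $f$ at once by deleting a random set of balls from its support. Random selection of this kind is a classical decoupling device. It was recently applied to sparse forms by Laukkarinen and Lorist \cite{LL}, who deduced convex body domination from sparse domination. Their work also passes from form bounds to pointwise bounds for linear operators on $\R^n$. Our stopping time follows Lacey \cite{Lac} and Lerner \cite{Ler16}. The idea of growing a tree of balls and then pruning it is Karagulyan's \cite{Kar,Kar2}, although our pruning rule is different. The proof of Theorem \ref{T4} adapts an argument of Lerner \cite{Ler16}.

\section{Some properties of ball-bases}\label{S2}

We write $B^{[1]}=B^*$ and $B^{[n+1]}=(B^{[n]})^*$. Note that $B\subset B^*$, so $\K\ge1$. We never assume that $A\subset B$ implies $A^*\subset B^*$. The first lemma is the usual covering argument.

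\begin{lemma}\label{Lvit}
Let $\mathcal G$ be a family of balls in which every finite disjoint subfamily has total measure at most $m<\infty$. Then there are countably many pairwise disjoint $G_k\in\mathcal G$ such that each $G\in\mathcal G$ lies in some $G_k^*$. In particular, $\mu^*(\bigcup\mathcal G)\le\K m$.
\end{lemma}

\begin{proof}
Among the balls disjoint from $G_1,\dots,G_{k-1}$, choose $G_k$ with measure greater than half of the supremum. Either the process stops or $\mu(G_k)\to0$. So each $G\in\mathcal G$ meets some $G_k$. For the first such $k$ we have $\mu(G)<2\mu(G_k)$, and hence $G\subset G_k^*$.
\end{proof}

An immediate consequence is
\begin{equation}\label{max}
\mu^*\{M_rf>\lambda\}\le\K\lambda^{-r}\|f\|_r^r .
\end{equation}

\begin{lemma}\label{Lun}
Let $B$ be a ball and $t\ge\mu(B)$. All balls of measure at most $t$ that meet $B$ lie in one ball of measure at most $\K^2t$.
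\end{lemma}

\begin{proof}
Among these balls choose $D$ with measure greater than half of the supremum. Since $B$ is one of them, $B\subset D^*$. Hence each of them meets $D^*$, and so lies in $D^{[2]}$.
\end{proof}

\begin{lemma}\label{Lsuc}
For every ball $G$ with $G^*\ne X$ there is a ball $\widehat G\supset G^*$ such that $\mu(\widehat G)>2\mu(G)$ and
\begin{equation}\label{suc}
\mu(D)\ge\frac{\mu(\widehat G)}{2\K^2}\quad\text{for every ball $D$ with }D\cap G\ne\varnothing,\ D\not\subset G^* .
\end{equation}
\end{lemma}

\begin{proof}
Such balls $D$ exist by B2), and each has $\mu(D)>2\mu(G)$. Let $\delta$ be the infimum of their measures, and choose one with $\mu(D)\le2\delta$. Let $\widehat G$ be the hull of whichever of $D$ and $G^*$ has the larger measure. It contains both, and $\mu(\widehat G)\le\K\max\{2\delta,\K\mu(G)\}\le2\K^2\delta$.
\end{proof}

We fix one such $\widehat G$ for each $G$.

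\begin{lemma}\label{Lex}
If $\mu(X)<\infty$, then $X$ is a ball. If $\mu(X)=\infty$, $A_0$ is any ball and $A_{k+1}=\widehat{A_k}$, then every ball lies in some $A_k$.
\end{lemma}

\begin{proof}
The first claim follows from B2) and Lemma \ref{Lun} with $t=\mu(X)$. For the second, $\mu(A_k)\to\infty$, so a ball that meets some $A_j$ lies in $A_k^*\subset A_{k+1}$ for large $k$. By B2) these balls cover $X$. Hence every ball meets some $A_j$.
\end{proof}

In particular $\mu$ is $\sigma$-finite. Therefore every $\phi:X\to[0,\infty]$ has a least measurable majorant, unique up to null sets, whose distribution function is $\mu^*\{\phi>\lambda\}$. Integrals, essential bounds and oscillations of a non-measurable $|Tf|$ always refer to this majorant. Passing to it preserves subadditivity and does not increase oscillations. So we may treat $|Tf|$ as measurable. Level sets of maximal functions are measured with $\mu^*$.

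Property B3) is used only in the following form. If $F$ is measurable and $\eta>0$, there is a countable union $W$ of balls with
\begin{equation}\label{B3}
\mu(F\setminus W)=0,\qquad\mu(W)\le\mu(F)+\eta .
\end{equation}
Indeed, take the union of approximations to $F$ with errors $2^{-n}\eta$, $n\ge1$.

\begin{lemma}\label{Lbil}
Let $r<s<\infty$. Let $\ZS$ be a $\gamma$-sparse family, with repetitions allowed, such that $\av f{B,r}\le\lambda$ for all $B\in\ZS$. Then
\[
\sum_{B\in\ZS}\av f{B,r}\av g{B,s'}\,\mu(B)\le\frac{s^2\K}{(s-r)\gamma}\,\lambda^{1-r/s}\|f\|_r^{r/s}\|g\|_{s'} .
\]
\end{lemma}

\begin{proof}
Put $\phi=\sum_B\av f{B,r}\I_{E_B}$ and $\psi=\sum_B\av g{B,s'}\I_{E_B}$. The sum is at most $\gamma^{-1}\int\phi\psi$. We have $\phi\le\min\{M_rf,\lambda\}$ and $\psi\le M_{s'}g$. By \eqref{max} with exponent $s'$,
\[
\int_F\psi\le s\K^{1/s'}\|g\|_{s'}\,\mu(F)^{1/s}
\]
for every measurable $F$. Using \eqref{max} again,
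\[
\int\phi\psi=\int_0^\lambda\int_{\{\phi>t\}}\psi\,d\mu\,dt\le s\K\|g\|_{s'}\int_0^\lambda\Big(\frac{\|f\|_r}t\Big)^{r/s}dt .\qedhere
\]
\end{proof}

\section{Preliminary properties of truncations}

Let $T$ be subadditive. If $A^*\subset B^*$, then
\begin{equation}\label{split}
|T_Ah|\le|T_Bh|+|T_A(h\I_{B^*})|\quad\text{a.e.}
\end{equation}
Since $\MM_{T,s}h\ge\av{T_Bh}{B,s}$ on $B$, we also have
\begin{equation}\label{one}
\av{T_Bh}{B,s}\le\wk{\MM_{T,s}}\,\|h\|_r\,\mu(B)^{-1/r}.
\end{equation}

\begin{lemma}\label{Ldec}
Let $H_j$, $j\in J$, be finitely many pairwise disjoint sets. For $I\subset J$ put $h_I=h\I_{X\setminus\bigcup_{i\in I}H_i}$, and for $j\in I$ put $I^j=(J\setminus I)\cup\{j\}$. Then
\begin{equation}\label{id}
h\I_{X\setminus H_j}=h_I+h_{I^j}-h_J\qquad(j\in I\subset J).
\end{equation}
Moreover, suppose that nonnegative numbers $a(I,j)$ and $b_j$ satisfy
\[
\sum_{j\in I}a(I,j)\le m\quad(I\subset J),\qquad
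b_j\le a(I,j)+a(I^j,j)+a(J,j)\quad(j\in I\subset J).
\]
Then $\sum_jb_j\le5m$.
\end{lemma}

\begin{proof}
Both sides of \eqref{id} vanish on $H_j$ and equal $h$ outside $\bigcup_iH_i$. An index $i\ne j$ belongs to exactly one of $I$ and $I^j$, so both sides equal $h$ on $H_i$ as well.

Let $n=\#J$. The map $I\mapsto I^j$ permutes the $2^{n-1}$ sets containing $j$. Averaging over these sets gives
\[
b_j\le a(J,j)+2^{2-n}\sum_{I\ni j}a(I,j).
\]
Summing over $j$, we get $\sum_jb_j\le m+2^{2-n}\cdot2^nm$.
\end{proof}

The point of \eqref{id} is that all three functions on the right vanish on $H_j$, and each of them serves many indices $j$ at once. Put
\[
\NN_Tf(x)=\sup\big\{\av{Tf}{B,\infty}:\ x\in B\in\ZB,\ f=0\text{ a.e. on }B^*\big\},
\]
so that $\OO_Tf\le\NN_Tf\le\MM_Tf$.

\begin{lemma}\label{Lweak}
For every subadditive operator $T$,
\[
\wk{\MM_T}\lesssim\wk{\NN_T}\lesssim\wk T+\wk{\OO_T}.
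\]
\end{lemma}

\begin{proof}
We begin with the second inequality. Let $F$ be a measurable set of least measure containing $\{|Tf|>\lambda\}\cup\{\OO_Tf>\lambda\}$. Suppose that $f=0$ on $B^*$ and $\av{Tf}{B,\infty}>2\lambda$. Then either $\osc_B|Tf|>\lambda$, or $|Tf|>\lambda$ a.e.\ on $B$. In both cases $\mu(B\setminus F)=0$. Lemma \ref{Lvit} now gives $\mu^*\{\NN_Tf>2\lambda\}\le\K\mu(F)$, as required.

For the first inequality, take finitely many balls $B_j$, $j\in J$, with pairwise disjoint hulls and with $\av{T_{B_j}h}{B_j,\infty}>3\lambda$. Apply Lemma \ref{Ldec} with $H_j=B_j^*$, $b_j=\mu(B_j)$ and
\[
a(I,j)=\begin{cases}\mu(B_j)&\text{if }\av{Th_I}{B_j,\infty}>\lambda,\\ 0&\text{otherwise.}\end{cases}
\]
By \eqref{id} and subadditivity, at least one of $a(I,j)$, $a(I^j,j)$, $a(J,j)$ equals $b_j$. Since $h_I=0$ on $B_j^*$ for $j\in I$,
\[
\sum_{j\in I}a(I,j)\le\mu^*\{\NN_Th_I>\lambda\}\le m:=\big(\wk{\NN_T}\|h\|_r/\lambda\big)^r .
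\]
Hence $\sum_j\mu(B_j^*)\le5\K m$. Apply Lemma \ref{Lvit} to the hulls of all balls $B$ with $\av{T_Bh}{B,\infty}>3\lambda$. This yields $\mu^*\{\MM_Th>3\lambda\}\le5\K^2m$.
\end{proof}

We call a ball $G$ \emph{saturated} if $G^*=G$. Condition T2) will be used only in the next lemma, and only for saturated balls.

\begin{lemma}\label{Lsize}
Let $T$ satisfy condition {\rm(a)} of Theorem \ref{T1}. If $h$ vanishes a.e.\ on every ball of measure less than $t$ that contains $y$, then
\[
\MM_Th(y)\lesssim\LL\,\|h\|_r\,t^{-1/r}.
\]
\end{lemma}

\begin{proof}
Fix a ball $Q\ni y$. Replacing $h$ by $h\I_{X\setminus Q^*}$, we may assume that $h=0$ on $Q^*$, and we must estimate $\av{Th}{Q,\infty}$. We may also assume $h\ne0$. Let $\mathcal F$ be the family of balls $A\supset Q$ such that $h=0$ on $A^*$. By \eqref{one} and Lemma \ref{Lweak},
\[
\av{Th}{Q,\infty}\lesssim\LL\|h\|_r\,\mu(A)^{-1/r},\qquad A\in\mathcal F .
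\]
So we are done unless $\mu(A)<t/\K^3$ for all $A\in\mathcal F$.

In that case choose $A\in\mathcal F$ with measure greater than half of the supremum. As $\mu(A^{[3]})<t$, we have $A^{[2]}\in\mathcal F$. Hence $\mu(A^{[2]})<2\mu(A)$, and so $A^{[2]}\subset A^*$. Thus $H=A^*$ is saturated, and $H\ne X$ because $h\ne0$.

Let $D\supsetneq H$ be the ball given by T2). Since $D\not\subset H^*$, we have $\mu(D)>2\mu(H)\ge2\mu(A)$, so $D\notin\mathcal F$. Therefore $h$ does not vanish on $D^*$, and $\mu(D^*)\ge t$. Write $h=h\I_{D^*\setminus H}+h\I_{X\setminus D^*}$. By T2) and \eqref{one},
\[
\av{Th}{Q,\infty}\le\LL_2\av h{D^*,r}+\av{T_Dh}{D,\infty}\lesssim\LL\|h\|_r\,t^{-1/r}.\qedhere
\]
\end{proof}

Let $T$ satisfy (a) and let $G^*\ne X$. Lemma \ref{Lsize} and \eqref{suc} show that
\begin{equation}\label{size}
\MM_Th\lesssim\LL\|h\|_r\,\mu(\widehat G)^{-1/r}\quad\text{on }G,\qquad\text{if }h=0\text{ on }G^*.
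\end{equation}
Now let $h$ be arbitrary. Use \eqref{split} for the pair $G,\widehat G$, and apply \eqref{size} to $h\I_{\widehat G^*\setminus G^*}$. We obtain
\begin{equation}\label{stop}
\av{T_Gh}{G,\infty}\lesssim\MM_Th(z)+\LL M_rh(z)\qquad\text{for every }z\in\widehat G .
\end{equation}

\section{Construction of a sparse family}\label{S4}

For a ball $B$, put $G(B)=B^{[2]}$ if $B^{[2]}$ is saturated, and $G(B)=B^*$ otherwise. Then $B^*\subset G(B)$ and $\mu(G(B))\le\K^2\mu(B)$. Every ball $G=G(B)$ has the following property, which is needed only in Section \ref{S6}:
\begin{equation}\label{dich}
G\text{ is saturated,}\quad\text{or}\quad\mu(\widehat G)\le2\K^4\mu(G).
\end{equation}
Indeed, if $B^{[2]}$ is not saturated, then $G^{[2]}\not\subset G^*$, and \eqref{suc} applies to $D=G^{[2]}$.

Fix a sequence $A_0,A_1,\dots$ as in Lemma \ref{Lex}. If $\mu(X)<\infty$, it consists of the single ball $A_0=X$. The sets
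\[
Y_0=A_0^*,\qquad Y_k=A_k^*\setminus A_{k-1}^*\quad(k\ge1)
\]
form a partition of $X$.

\begin{proposition}\label{P}
Let $\varepsilon=1/(16\K^8)$. Suppose that to each ball $G$ is attached a measurable set $U(G)$ with $\mu(U(G))\le\varepsilon\mu(G)$. Then there are a countable linearly ordered set $(V,\prec)$ and balls $B_u$, $u\in V$, as follows. The set $V$ contains the indices $k$ of the sequence $A_k$, called roots, and $B_k=A_k$. Write $G_u=G(B_u)$ and $U_u=U(G_u)$, and put $Y_u=G_u$ if $u$ is not a root. Then:
\begin{enumerate}
\item[1)] $\mu(B_u)\ge\mu(B_v)$ if $u\prec v$, and $G_v^*\ne X$ if $v$ is not a root.
\item[2)] There are pairwise disjoint sets $E_u\subset B_u$ with $\mu(E_u)\ge\mu(B_u)/4$.
\item[3)] If $x\in Y_u$ lies in a ball contained in $U_u$, then there is a non-root $v\succ u$ with $x\in G_v$ and $\widehat{G_v}\not\subset U_u$.
\end{enumerate}
\end{proposition}

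\begin{proof}
\emph{Step 1: a forest.} We grow a tree from each root $k$. Let $u$ be a vertex that has been constructed, with its ball $B_u$. For each $x\in Y_u$ that lies in a ball contained in $U_u$, choose such a ball $B(x)\ni x$ with measure greater than half of the supremum. Lemma \ref{Lvit} gives pairwise disjoint balls $B(x_i)$ whose hulls cover all the $B(x)$. We give $u$ one child for each $i$, carrying the ball $B(x_i)^*$. Distinct vertices may carry the same ball. The parent of $v$ is denoted by $p(v)$.

Put $\delta=\K^3\varepsilon=1/(16\K^5)$. The balls of the children of $u$ have total measure at most $\K\mu(U_u)\le\delta\mu(B_u)$. Hence
\begin{equation}\label{desc}
\sum_{v\text{ a proper descendant of }u}\mu(B_v)\le2\delta\mu(B_u).
\end{equation}
If $c$ is a child of $u$, then $G_c^*$ meets $G_u$ and $\mu(G_c^*)\le\K^3\delta\mu(B_u)<\mu(G_u)$. So $G_c^*\ne X$ and $G_c^*\subset G_u^*$. By induction,
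\begin{equation}\label{inside}
G_v^*\subset G_u^*\quad\text{for every descendant $v$ of $u$.}
\end{equation}
If $c$ is a child of a root $k\ge1$, then $G_c^*\not\subset A_{k-1}^*$ and $\mu(G_c^*)<\mu(A_k)/(2\K^2)$. By \eqref{suc}, $G_c^*$ does not meet $A_{k-1}$. Together with \eqref{inside}, this shows that the non-root vertices $v$ with $B_v\cap A_j\ne\varnothing$ belong to the trees $0,\dots,j$. Therefore
\begin{equation}\label{local}
\sum_{v\text{ non-root},\ B_v\cap A_j\ne\varnothing}\mu(B_v)\le2\delta\sum_{k\le j}\mu(A_k)\le4\delta\mu(A_j).
\end{equation}

\emph{Step 2: pruning.} Order all vertices by decreasing $\mu(B_u)$, breaking ties by a fixed enumeration. Parents precede their children. We claim that there is a set $V$ of vertices which contains all the roots and obeys the following rule.
\begin{quote}
A non-root $v$ belongs to $V$ if and only if $p(v)\in V$ and there is no non-root $u\in V$ with $p(v)\prec u\prec v$ and $B_u\cap B_v\ne\varnothing$.
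\end{quote}
Consider first only the trees $0,\dots,n$. Their balls have finite total measure, so $\prec$ arranges their vertices in a sequence, and the rule defines a set $V_n$ recursively. If there are infinitely many trees, pass to a subsequence along which the membership of every vertex in $V_n$ is eventually constant. Let $V$ be the limit set. By \eqref{local} and Lemma \ref{Lex}, the rule for a given $v$ involves only finitely many vertices. So $V$ obeys it. Property 1) is now clear.

\emph{Step 3: property} 3). Let $u\in V$ and let $x$ be as in 3). Then $x\in B_c=B(x_i)^*$ for some child $c$ of $u$. If $c\in V$, put $v=c$. Otherwise the rule gives a non-root $v\in V$ with $u\prec v\prec c$ and $B_v\cap B_c\ne\varnothing$. In both cases $B_c\subset B_v^*\subset G_v$. The ball $\widehat{G_v}$ contains $x_i$ and has measure greater than $2\mu(B(x_i))$. By the choice of $B(x_i)$, it is not contained in $U_u$.

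\emph{Step 4: property} 2). Let $V'$ be the set of non-roots in $V$, and put $A_{-1}=\varnothing$. Define
\[
E_k=A_k\setminus\Big(A_{k-1}\cup\bigcup_{v\in V'}B_v\Big),\qquad
E_u=B_u\setminus\bigcup_{v\in V',\ v\succ u}B_v\quad(u\in V').
\]
These sets are pairwise disjoint. By \eqref{local}, $\mu(E_k)\ge(\frac12-4\delta)\mu(A_k)\ge\mu(A_k)/4$.

Fix $u\in V'$. Let $v\in V'$ satisfy $v\succ u$ and $B_v\cap B_u\ne\varnothing$. The rule forces $p(v)\succeq u$. Let $w$ be the oldest ancestor of $v$ with $w\succeq u$. Then $w\in V$, and $v$ is a proper descendant of $w$. We estimate the total measure of the balls $B_w$ that arise in this way.

The roots among these $w$ have $\mu(B_w)\le\mu(B_u)$, so they contribute at most $2\mu(B_u)$. The other $w$ satisfy $p(w)\prec u\preceq w$. If $w\prec w'$ are two of them, then $p(w')\prec w\prec w'$, and the rule gives $B_w\cap B_{w'}=\varnothing$. By \eqref{inside}, each $G_w^*$ meets $B_u$, and $\mu(G_w^*)\le\K^3\mu(B_u)$. By Lemma \ref{Lun}, these disjoint balls $B_w$ contribute at most $\K^5\mu(B_u)$. Now \eqref{desc} gives
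\[
\mu(B_u\setminus E_u)\le2\delta(2+\K^5)\mu(B_u)\le\tfrac38\mu(B_u).\qedhere
\]
\end{proof}

We turn the proposition into a decomposition of $Tf$. For $u\in V$, let $P(u)$ be the set of non-roots $v\succ u$ in $V$ with $G_v\cap G_u\ne\varnothing$. By Lemma \ref{Lun} there is a ball $S_u$ with
\begin{equation}\label{Su}
G_u^*\cup\bigcup_{v\in P(u)}G_v^*\subset S_u,\qquad\mu(S_u)\le\K^5\mu(B_u).
\end{equation}
By property 2), the family $\ZS=\{S_u:u\in V\}$ is $1/(4\K^5)$-sparse, and each of its balls occurs for at most $4\K^5$ indices $u$. Property 2) and \eqref{Su} also give
\begin{equation}\label{pack}
\sum_{v\in P(u)}\mu(G_v)\lesssim\mu(G_u).
\end{equation}
Let $N(u)=\{v\in P(u):\widehat{G_v}\not\subset U_u\}$. By \eqref{pack} we can list $N(u)$ as $v_1,v_2,\dots$ with $\mu(G_{v_i})$ non-increasing. Partition $Y_u$ into the sets
\[
Z_{u,v_i}=(Y_u\cap G_{v_i})\setminus\bigcup_{j<i}G_{v_j},\qquad Z_u=Y_u\setminus\bigcup_iG_{v_i}.
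\]
By property 3), no point of $Z_u$ lies in a ball contained in $U_u$. Given $f\in L^r(X)$, put $f_u=f\I_{G_u^*}$ and
\begin{equation}\label{Ru}
R_u=\I_{Z_u}|Tf_u|+\sum_{v\in N(u)}\I_{Z_{u,v}}|T_{G_v}f_u|+\sum_{v\in N(u)}\I_{Z_{u,v}}|T_{G_u}f_v| .
\end{equation}
The function $R_u$ vanishes outside $G_u$.

\begin{lemma}\label{Lchain}
For every root $k$ we have $|Tf_k|\le\sum_{u\in V}R_u$ a.e.\ on $Y_k$.
\end{lemma}

\begin{proof}
For any $u,v\in V$ we have $f_u=f_v+f_u\I_{X\setminus G_v^*}-f_v\I_{X\setminus G_u^*}$. Hence
\begin{equation}\label{trans}
|Tf_u|\le|Tf_v|+|T_{G_v}f_u|+|T_{G_u}f_v|\quad\text{a.e.}
\end{equation}
Given $x\in Y_k$, put $u_0=k$. If $x\in Z_{u_i,v}$, put $u_{i+1}=v$; then $x\in G_v=Y_v$. If $x\in Z_{u_i}$, stop. The vertices $u_1\prec u_2\prec\cdots$ belong to $P(k)$. By \eqref{pack}, almost every $x$ lies in only finitely many $G_v$ with $v\in P(k)$. So for almost every $x$ the process stops at some $u_n$. By \eqref{trans},
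\[
|Tf_{u_i}(x)|\le|Tf_{u_{i+1}}(x)|+R_{u_i}(x)\quad(i<n),
\]
and $|Tf_{u_n}(x)|=R_{u_n}(x)$. It remains to add these relations.
\end{proof}

\section{Proof of main theorems}

\begin{proof}[Proof of Theorem \ref{T1}]
The implication (b)$\Rightarrow$(c) is immediate.

\smallskip
(a)$\Rightarrow$(b). We may assume $\LL>0$. Fix $f\in L^r(X)$. For a ball $G$ put $h=f\I_{G^*}$ and $\lambda=\Lambda\av f{G^*,r}$. By \eqref{max} and Lemma \ref{Lweak}, there is an admissible $\Lambda\ge1$ for which each of the sets
\[
\{|Th|>\LL\lambda\},\qquad\{\MM_Th>\LL\lambda\},\qquad\{M_rh>\lambda\}
\]
has outer measure at most $\varepsilon\mu(G)/4$. Using \eqref{B3}, choose a measurable set $U(G)$ with $\mu(U(G))\le\varepsilon\mu(G)$ which contains the last two sets and a countable union of balls covering almost all of the first. Apply the construction of Section \ref{S4}.

We claim that
\begin{equation}\label{Rinf}
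R_u\lesssim\LL\av f{S_u,r}\,\I_{S_u}\quad\text{a.e.}
\end{equation}
On $Z_u$ we have $|Tf_u|\le\LL\Lambda\av f{G_u^*,r}$ a.e., by the choice of $U_u$. If $v\in N(u)$, then \eqref{stop} with $z\in\widehat{G_v}\setminus U_u$ gives
\[
\av{T_{G_v}f_u}{G_v,\infty}\lesssim\LL\av f{G_u^*,r}.
\]
By \eqref{one} and \eqref{Su},
\[
\av{T_{G_u}f_v}{G_u,\infty}\lesssim\LL\|f_v\|_r\,\mu(G_u)^{-1/r}\lesssim\LL\av f{S_u,r}.
\]
Since $\av f{G_u^*,r}\lesssim\av f{S_u,r}$ and the sets $Z_u$, $Z_{u,v}$ are disjoint, \eqref{Rinf} follows. By Lemma \ref{Lchain},
\begin{equation}\label{loc}
|Tf_k|\lesssim\LL\,\ZA_{\ZS,r}f\quad\text{a.e. on }Y_k .
\end{equation}
If $\mu(X)<\infty$, then $f_0=f$ and $Y_0=X$, so (b) is proved.

Let $\mu(X)=\infty$ and consider two consecutive roots $j$ and $j+1$. The function $h=f_{j+1}\I_{X\setminus G_j^*}$ vanishes on $A_j^*$. Applying \eqref{size} at any point $y\in A_j$, we get
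\[
\av{T_{G_j}f_{j+1}}{G_j,\infty}\le\MM_Th(y)\lesssim\LL\|f_{j+1}\|_r\,\mu(A_{j+1})^{-1/r}\lesssim\LL\av f{S_{j+1},r}.
\]
By \eqref{one}, also $\av{T_{G_{j+1}}f_j}{G_{j+1},\infty}\lesssim\LL\av f{S_j,r}$. For $j\ge k$ we have $Y_k\subset G_j\subset S_j$. So repeated use of \eqref{trans} gives, a.e.\ on $Y_k$ and for all $n>k$,
\[
|Tf|\le|T_{G_n}f|+|Tf_n|\le|T_{G_n}f|+|Tf_k|+c\LL\sum_{j=k}^n\av f{S_j,r}\I_{S_j},
\]
with $c$ admissible. By \eqref{one}, $T_{G_n}f\to0$ in $L^\infty(Y_k)$. Together with \eqref{loc}, this proves \eqref{pw}.

\smallskip
(c)$\Rightarrow$(a). Here $c$ denotes constants depending on $\K$, $r$ and $\gamma$. We use the following consequence of Lemma \ref{Lbil}. Let $E$ be a set of finite measure, and let $\ZS'$ be a $\gamma/\K$-sparse family, with repetitions allowed, of balls with $\av f{B,r}\le\lambda$. Then
\begin{equation}\label{imp}
\lambda\mu(E)\le\K\sum_{B\in\ZS'}\av f{B,r}\,\mu(B\cap E)\quad\text{implies}\quad\mu(E)\le\big(c\|f\|_r/\lambda\big)^r .
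\end{equation}
Indeed, by H\"older's inequality and Lemma \ref{Lbil} with $s=2r$ and $g=\I_E$, the sum is at most $c(\lambda\|f\|_r)^{1/2}\mu(E)^{1-1/(2r)}$. Let $\Omega$ be a measurable set containing $\{M_rf>\lambda\}$, with $\mu(\Omega)\le\K\lambda^{-r}\|f\|_r^r$.

\emph{Weak type of $T$.} Let $E$ be the part of $\{|Tf|>C\lambda\}\setminus\Omega$ that lies in a given ball, and apply (c) with $g=\I_E$. Only balls meeting $E$ contribute, and they satisfy $\av f{B,r}\le\lambda$. So \eqref{imp} applies. Exhausting $X$ by balls, we obtain $\wk T\le cC$.

\emph{Weak type of $\OO_T$.} Let $\mathcal G$ be the family of balls $B\not\subset\Omega$ such that $f=0$ on $B^*$ and $\av{Tf}{B,\infty}>C\lambda$. Then $\{\NN_Tf>C\lambda\}\subset\Omega\cup\bigcup\mathcal G$. Take finitely many disjoint $B_j\in\mathcal G$, and sets $F_j\subset B_j$ of positive measure on which $|Tf|>C\lambda$. Apply (c) with
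\[
g=\sum_j\frac{\mu(B_j)}{\mu(F_j)}\I_{F_j},\qquad\text{and put}\quad E=\bigcup_jB_j .
\]
We get $\lambda\mu(E)\le\sum_{S\in\ZS}\av f{S,r}\int_Sg$.

Let $S$ give a nonzero term, and let $B_j$ meet $S$. Since $f$ does not vanish on $S$, we have $S\not\subset B_j^*$. Hence $\mu(S)>2\mu(B_j)$, and so $B_j\subset S^*$. It follows that $S^*\not\subset\Omega$ and
\[
\int_Sg\le\mu(S^*\cap E),\qquad\av f{S,r}\le\K\av f{S^*,r},\qquad\av f{S^*,r}\le\lambda .
\]
So \eqref{imp} applies to the hulls of these balls $S$. By Lemma \ref{Lvit}, $\wk{\OO_T}\le\wk{\NN_T}\le cC$.

\emph{Condition} T2). Let $A^*\ne X$, and put $B=\widehat A$ and $h=f\I_{B^*\setminus A^*}$. Apply (c) to $h$ and $g=\I_F$, where $F\subset A$ is measurable. This gives $\int_F|Th|\le C\int_F\ZA_{\ZS,r}h$. By \eqref{suc}, a ball that contains a point $x\in A$ and on which $h$ does not vanish has measure at least $t=\mu(B)/(2\K^2)$. The balls of $\ZS$ that contain $x$ and have measure in $[2^it,2^{i+1}t)$ all lie in the hull of any one of them. By sparseness there are at most $2\K/\gamma$ of them. Hence
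\[
\ZA_{\ZS,r}h(x)\le\frac{2\K}\gamma\sum_{i\ge0}\frac{\|h\|_r}{(2^it)^{1/r}}\le c\av f{B^*,r},\qquad x\in A .
\]
As $F$ is arbitrary, T2) holds with $\LL_2\le cC$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
The operator $\MM_T$ is subadditive, and $\wk{\MM_T}\lesssim\LL$ by Lemma \ref{Lweak}. By \eqref{size} it satisfies T2), with $B=\widehat A$ and a constant $\lesssim\LL$. We shall prove that
\begin{equation}\label{harn}
\MM_Tf(y)\lesssim\MM_Tf(x)+\LL M_rf(x)\qquad\text{if }x,y\in B\text{ and }f=0\text{ on }B^*.
\end{equation}
This gives $\wk{\OO_{\MM_T}}\lesssim\LL$, so that Theorem \ref{T1} applies to $\MM_T$.

Let $Q\ni y$ be a ball. If $\mu(Q^*)>2\mu(B)$, then $x\in B\subset Q^{[2]}$. By \eqref{split} and \eqref{one},
\[
\av{T_Qf}{Q,\infty}\le\av{T_{Q^{[2]}}f}{Q^{[2]},\infty}+\av{T_Q(f\I_{Q^{[3]}})}{Q,\infty}\lesssim\MM_Tf(x)+\LL M_rf(x).
\]
If $\mu(Q^*)\le2\mu(B)$, then $Q^*\subset B^*$. By \eqref{split} and Lemma \ref{Lsize} with $t=2\mu(B)$,
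\[
\av{T_Qf}{Q,\infty}\le\av{T_{B^*}f}{B^*,\infty}+\MM_T(f\I_{B^{[2]}})(y)\lesssim\MM_Tf(x)+\LL M_rf(x).
\]
This proves \eqref{harn}.
\end{proof}

\section{Sparse forms}\label{S6}

Throughout this section $r<s<\infty$.

\begin{lemma}\label{Ls}
Let $T$ satisfy \eqref{test}. Let $Q_j$ be countably many balls with pairwise disjoint hulls $Q_j^*\ne X$. Suppose that each $\widehat{Q_j}$ contains a point where $M_rh\le\lambda$. Then, with an admissible constant $c_0$,
\begin{equation}\label{Ls1}
\sum_j\int_{Q_j}|T_{Q_j}h|^s\le(c_0L)^s\lambda^{s-r}\|h\|_r^r .
\end{equation}
Consequently $\wk{\MM_{T,s}}\lesssim L$.
\end{lemma}

\begin{proof}
We may assume that the index set $J$ is finite. Let $D$ be a ball that meets $Q_j$ and is not contained in $Q_j^*$. If $\mu(D)\le2\mu(\widehat{Q_j})$, then $D\subset\widehat{Q_j}^{\,*}$, and $\mu(\widehat{Q_j}^{\,*})\le2\K^3\mu(D)$ by \eqref{suc}. Otherwise $\widehat{Q_j}\subset D^*$. In both cases $\av h{D,r}\le2\K^3\lambda$.

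Use the notation of Lemma \ref{Ldec} with $H_j=Q_j^*$. We have just shown that $M_rh_I\le2\K^3\lambda$ on $Q_j$ whenever $j\in I$. By \eqref{test}, the numbers $a(I,j)=\int_{Q_j}|Th_I|^s$ satisfy
\[
\sum_{j\in I}a(I,j)\le L^s(2\K^3\lambda)^{s-r}\|h\|_r^r .
\]
By \eqref{id}, Lemma \ref{Ldec} applies with $b_j=3^{1-s}\int_{Q_j}|T_{Q_j}h|^s$. This gives \eqref{Ls1}.

Now consider the balls $Q\not\subset\{M_rh>\lambda\}$ with $\av{T_Qh}{Q,s}>c_0L\lambda$. If some of them have pairwise disjoint hulls, then by \eqref{Ls1} their total measure is at most $\lambda^{-r}\|h\|_r^r$. Lemma \ref{Lvit}, applied to the hulls, and \eqref{max} give
\[
\mu^*\{\MM_{T,s}h>c_0L\lambda\}\le(\K^2+\K)\lambda^{-r}\|h\|_r^r .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
(ii)$\Rightarrow$(i). Let $g$ be bounded, supported in a ball, and zero outside $E$. Only balls meeting $E$ contribute to the sum in (ii), and they satisfy $\av f{B,r}\le\lambda$. Lemma \ref{Lbil} and duality give \eqref{test}.

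\smallskip
(i)$\Rightarrow$(ii). By Lemma \ref{Lex} we may choose the first ball $A_0$ so that it supports $g$ and $\|f\|_r\le2\|f\I_{A_0}\|_r$. For a ball $G$ put $h=f\I_{G^*}$ and $\lambda=\Lambda\av f{G^*,r}$. By \eqref{max} and Lemma \ref{Ls}, for an admissible $\Lambda\ge1$ there is a measurable set
\[
U(G)\supset\{M_rh>\lambda\}\cup\{\MM_{T,s}h>L\lambda\}\quad\text{with}\quad\mu(U(G))\le\varepsilon\mu(G).
\]
Apply the construction of Section \ref{S4}. We claim that
\begin{equation}\label{Rs}
\av{R_u}{G_u,s}\lesssim L\av f{S_u,r}.
\end{equation}
Fix $u$ and put $\lambda=\Lambda\av f{G_u^*,r}$, so that $\|f_u\|_r^r\le\lambda^r\mu(G_u^*)$. We estimate the three terms of \eqref{Ru} in turn. If $\lambda=0$, the first two vanish.

\emph{First term.} Each point of $\{M_rf_u>\lambda\}$ lies in a ball contained in this set, and hence in $U_u$. So $M_rf_u\le\lambda$ on $Z_u$, and \eqref{test} gives
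\[
\int_{Z_u}|Tf_u|^s\le(L\lambda)^s\mu(G_u^*).
\]

\emph{Second term.} Let $v\in N(u)$ and $z\in\widehat{G_v}\setminus U_u$. Suppose first that $G_v$ is not saturated. Then $\mu(\widehat{G_v})\lesssim\mu(G_v)$ by \eqref{dich}. So \eqref{split} and \eqref{one} give
\[
\av{T_{G_v}f_u}{G_v,s}\lesssim\MM_{T,s}f_u(z)+LM_rf_u(z)\lesssim L\lambda .
\]
By \eqref{pack}, these $v$ together contribute $\lesssim L\lambda\,\mu(G_u)^{1/s}$ to the $L^s$ norm.

Next consider the saturated balls. If $G_{v_j}$ is saturated and meets $G_{v_i}$, where $i>j$, then $G_{v_i}\subset G_{v_j}$, and so $Z_{u,v_i}=\varnothing$. Hence the saturated balls $G_v$ with $Z_{u,v}\ne\varnothing$ are pairwise disjoint. They are their own hulls. By \eqref{Ls1}, they also contribute $\lesssim L\lambda\,\mu(G_u)^{1/s}$.

\emph{Third term.} We have $T_{G_u}f_v=0$ unless $G_v^*\not\subset G_u^*$, which forces $\mu(G_v^*)>2\mu(G_u)$. By \eqref{pack}, the number of such $v\in N(u)$ is bounded by an admissible constant. For each of them, \eqref{one} and \eqref{Su} give $\av{T_{G_u}f_v}{G_u,s}\lesssim L\av f{S_u,r}$. This proves \eqref{Rs}.

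By \eqref{one} and the choice of $A_0$, we also have $\av{T_{G_0}f}{G_0,s}\lesssim L\av f{S_0,r}$. By Lemma \ref{Lchain},
\[
|Tf|\le|T_{G_0}f|+\sum_{u\in V}R_u\quad\text{a.e. on }A_0 .
\]
Multiply by $|g|$, integrate, and apply H\"older's inequality to each term. This gives (ii) with $\ZS=\{S_u\}$.
\end{proof}

\section{Weighted estimates}

\begin{proof}[Proof of Theorem \ref{T4}]
By Theorems \ref{T1} and \ref{T2} and monotone convergence, it suffices to estimate $\ZA_{\ZS,r}$ for a finite $\gamma$-sparse family $\ZS$, where $\gamma=1/(4\K^5)$. For a weight $\omega$ define
\[
M^\omega\phi(x)=\max_{B\in\ZS}\frac{\I_B(x)}{\omega(B^*)}\int_B|\phi|\,\omega\,d\mu .
\]
Because of the hull in the denominator, the covering in Lemma \ref{Lvit} gives
\[
\omega\{M^\omega\phi>t\}\le t^{-1}\|\phi\|_{L^1(\omega)}.
\]
Also $\|M^\omega\phi\|_\infty\le\|\phi\|_\infty$. By interpolation, $M^\omega$ is bounded on $L^q(\omega)$ for every $q>1$, with a constant depending only on $q$.

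Put $q=p/r$, $\sigma=w^{1-q'}$ and $\phi=|f|^r/\sigma$, so that $\|\phi\|_{L^q(\sigma)}^q=\|f\|_{L^p(w)}^p$. For $g\ge0$ let
\[
a_B=\frac1{\sigma(B^*)}\int_B\phi\,\sigma,\qquad b_B=\frac1{w(B^*)}\int_Bg\,w,\qquad
\theta_B=\frac{(\sigma(B^*)/\mu(B))^{1/r}\,w(B^*)}{\sigma(E_B)^{1/p}\,w(E_B)^{1/p'}} .
\]
By H\"older's inequality and the disjointness of the sets $E_B$,
\begin{align*}
\int_X(\ZA_{\ZS,r}f)\,g\,w&=\sum_{B\in\ZS}\theta_B\cdot a_B^{1/r}\sigma(E_B)^{1/p}\cdot b_B\,w(E_B)^{1/p'}\\
&\le\max_B\theta_B\cdot\|M^\sigma\phi\|_{L^q(\sigma)}^{1/r}\|M^wg\|_{L^{p'}(w)}\\
&\le c(p,r)\max_B\theta_B\cdot\|f\|_{L^p(w)}\|g\|_{L^{p'}(w)} .
\end{align*}
To bound $\theta_B$, put $\alpha=w(E_B)/w(B^*)\le1$ and $\beta=\sigma(E_B)/\sigma(B^*)\le1$. Then
\[
\theta_B\le\K\,[w]_{A_q}^{1/p}\,\alpha^{-1/p'}\beta^{-1/p}\le\K\,[w]_{A_q}^{1/p}\,(\alpha\beta^{q-1})^{-m},
\qquad m=\max\Big\{\frac1{p'},\frac1{p(q-1)}\Big\}.
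\]
H\"older's inequality gives $\mu(E_B)^q\le w(E_B)\sigma(E_B)^{q-1}$, and hence $(\gamma/\K)^q\le\alpha\beta^{q-1}[w]_{A_q}$. Therefore $\theta_B\le c(\K,p,r)[w]_{A_q}^{1/p+m}$. Finally, $1/p+m=\max\{1,1/(p-r)\}$.
\end{proof}

\section{Doubling bases and examples}\label{S8}

Following \cite{Kar}, call $\ZB$ \emph{doubling} if every ball $A$ with $A^*\ne X$ is strictly contained in a ball $B$ with $\mu(B)\le\eta\mu(A)$, where $\eta$ is a fixed constant. For this $B$, inequality \eqref{one} with $h=f\I_{B^*}$ and Lemma \ref{Lweak} give T2) with
\[
\LL_2\lesssim\eta^{1/r}\big(\wk T+\wk{\OO_T}\big).
\]
So in a doubling basis, \eqref{pw} holds if and only if $T$ and $\OO_T$ are of weak type.

The cubes of $\R^n$ with sides parallel to the axes form a doubling ball-basis, with $Q^*=5Q$. The operator used in \cite{Ler16} is
\[
\widetilde\MM_Tf(x)=\sup_{Q\ni x}\|T(f\I_{\R^n\setminus3Q})\|_{L^\infty(Q)} .
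\]

\begin{corollary}\label{C1}
A subadditive operator $T$ on $L^r(\R^n)$ admits the sparse domination \eqref{pw} if and only if $T$ and $\widetilde\MM_T$ are of weak type.
\end{corollary}

\begin{proof}
Sufficiency is Lerner's theorem, and it also follows from $\OO_T\le\widetilde\MM_T$. Conversely, assume \eqref{pw}. By Theorem \ref{T1} and Lemma \ref{Lweak}, $T$ and $\MM_T$ are of weak type. Divide a cube $Q$ into $2^n$ congruent cubes $Q'$. Each of them satisfies $5Q'\subset3Q$, so \eqref{one} gives
\[
\|T(f\I_{5Q\setminus3Q})\|_{L^\infty(Q')}\le c_n\LL\av f{5Q,r}.
\]
Hence $\widetilde\MM_Tf\le\MM_Tf+c_n\LL M_rf$.
\end{proof}

The sharp grand maximal truncation of \cite{LO}, formed with the dilates $3Q$, is at most $2\widetilde\MM_T$. So its weak type is necessary as well.

\begin{remark}\label{R1}
Condition T1) is not necessary for \eqref{pw}. Let $E\subset\R$ be such that both $E$ and its complement meet every interval in positive measure. Let $Tf=\I_E\cdot Hf$, where $H$ is the Hilbert transform. Then $T$ inherits sparse domination from $H$. But for $f=\I_{[5,n]}$ the oscillation of $Tf$ on $(-1,1)$ is of order $\log n$, while all averages of $f$ are at most $1$.
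\end{remark}

\begin{remark}
In a general ball-basis the term $\LL_2$ cannot be omitted from \eqref{L}. Let $X=\{a,b,c\}$, with masses $1,1,n$, where $n\ge2$. Take as balls the three points and $X$, with $\{a\}^*=\{a\}$, $\{b\}^*=\{b\}$ and $\{c\}^*=X^*=X$. Then $\K=2$ is allowed for every $n$. The operator $Tf=f(b)\I_{\{a\}}$ has $\wk T=1$ and $\OO_T=0$. For $f=\I_{\{b\}}$ we have $Tf(a)=1$, whereas $\ZA_{\ZS,r}f(a)\le(n+2)^{-1/r}$ for every family $\ZS$.
\end{remark}

\end{document}
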